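\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\expect{{\mathbf E}}
\newcommand\proba{{\mathbf P}}
\DeclareMathOperator\spn{span}
\DeclareMathOperator\lead{lead}
\DeclareMathOperator\law{law}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\begin{document}
\title{Poisson-Furstenberg boundary and growth of group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove a Dirichlet principle for the linear span of a random orbit
  in a module over an arbitrary group, and use it to pass from word
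  growth to non-triviality of the Poisson-Furstenberg boundary. A
  permutational wreath product of groups of subexponential growth, if
  its own growth is exponential, carries a symmetric measure with
  non-trivial boundary and tail $O((\log r)^\beta/r)$ for every
  $\beta>1$. This is optimal, and holds also for a wide class of
  extensions with abelian kernel. For all extensions of groups of
  subexponential growth with solvable kernel, exponential growth yields
  a measure with non-trivial boundary and finite moments of all orders
  below $1/2$. We also show that non-triviality of the boundary passes
  from transient wreath products to all solvable overgroups, and we
  raise the exponent in Milnor's growth estimate for abelian normal
  subgroups from $1/2$ to $2/3$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finitely generated group, with word norm $\|\cdot\|$, and
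let $\mu$ be a probability measure on $G$. The \emph{tail} of $\mu$ is
the function $r\mapsto\mu\{g:\|g\|>r\}$. We call $\mu$
\emph{non-degenerate} if its support generates $G$ as a semigroup. We
are interested in the following problem: knowing that $G$ has
exponential growth, how light can the tail of a measure with
non-trivial Poisson-Furstenberg boundary be?

Kaimanovich and Vershik conjectured in~\cite{KV} that a symmetric
measure with non-trivial boundary exists on every group of exponential
growth. This was proved for solvable groups by Erschler~\cite{E04},
and in general by Frisch, Hartman, Tamuz and Vahidi
Ferdowsi~\cite{FHTV}. The latter theorem comes with no bound on the
tail, and applies to all groups that are not virtually nilpotent. It
is the tail that carries the information on growth. A measure with
non-trivial boundary and finite first moment forces exponential growth,
and heavier tails give the lower bounds of Erschler and
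Zheng~\cite{EZ} for Grigorchuk groups.

Bartholdi and Erschler ask in~\cite{BE17} whether suitable measures
detect exponential growth. They show that finitely supported measures
do not, by means of permutational wreath products $A\wr_XQ$ with $A$
and $Q$ of subexponential growth. Under assumptions on the drift in $Q$
and on the return probabilities in $X$, they construct a measure with
non-trivial boundary, and deduce from it that the growth is
exponential. Our first result goes in the opposite direction. It
produces the measure from the growth, with no assumption on random
walks.

\begin{maintheorem}\label{thm:A}
  Let $G$ be a finitely generated group of exponential growth. Assume
  that
  \begin{enumerate}
  \item[(i)] $G=A\wr_XQ$, with $A,Q$ finitely generated of
    subexponential growth and $X$ a transitive $Q$-set; or
  \item[(ii)] $G$ has an abelian torsion normal subgroup $M$ such that
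    $Q=G/M$ has growth at most $\exp(Cn/\log^3n)$.
  \end{enumerate}
  Then, for every $\beta>1$, there is a symmetric non-degenerate
  measure on $G$ with non-trivial boundary and with tail
  $O((\log r)^\beta/r)$.
\end{maintheorem}

The statement is false for $\beta=1$, already for the lamplighter group
$(\Z/2)\wr\Z$; see Example~\ref{ex:sharp}. In this sense no group in
these classes requires heavier tails than the lamplighter group, even
though many of them are torsion groups. At the price of a smaller
exponent, we can allow any solvable kernel and any quotient of
subexponential growth.

\begin{maintheorem}\label{thm:B}
  Let $G$ be a finitely generated group of exponential growth, with a
  solvable normal subgroup $N$ such that $G/N$ has subexponential
  growth. Then $G$ admits a measure of finite entropy, with non-trivial
  boundary, whose moments of all orders $\alpha<1/2$ are finite.

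  If $N$ is torsion, or if $G$ has no free subsemigroup of rank two,
  this measure may be chosen symmetric and non-degenerate.
\end{maintheorem}

For a wreath product, the boundary is governed by the number of points
in the \emph{inverted orbit} $\{\rho,\rho s_n,\dots,\rho s_1\cdots
s_n\}$ of a trajectory~\cite{BE17}, and so by transience of a Markov
chain on $X$. For an extension with abelian kernel, the number of
points has to be replaced by the dimension of their linear span; this
point of view is that of Erschler and Frisch~\cite{EF}, who apply it to
metabelian and linear groups. Transience of the orbit then says little.
For instance, $\Z^3$ acts on $\Q$ through multiplication by $2$, $3$ and $5$,
and the orbit of $1$ is transient although it spans a line.

Our main tool, Proposition~\ref{prop:dirichlet}, is a substitute for
electrical network theory that works for every module over every group.
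The level sets of the hitting probability are replaced by the
Harder-Narasimhan filtration of a random subspace, and a maximum
principle bounds the energy of this filtration by the rate at which the
span grows. Since energy is monotone in the measure, information can be
transferred from a subgroup to the whole group, however distorted the
subgroup may be.

\begin{maintheorem}\label{thm:C}
  Let $G$ be a finitely generated group with a subgroup $A\wr_XQ$, where
  $A\neq1$, the group $Q$ is finitely generated, and $X$ is a transitive
  $Q$-set with transient Schreier graph. Assume that $\sum_XA$ is
  contained in a solvable normal subgroup of $G$. Then every
  non-degenerate measure of finite entropy on $G$ has non-trivial
  boundary.

  In particular, this holds for every finitely generated solvable group
  that contains $(\Z/p)\wr\Z^3$ or $\Z\wr\Z^3$.
\end{maintheorem}

For the wreath product itself this is known, see~\cite{KV,E04}
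and~\cite[Proposition~3.3]{BE17}; for metabelian and linear overgroups,
see~\cite{EF}.

The same tool gives lower bounds on entropy and growth. A \emph{linear
section} of $G$ is a quotient $M/K$ of normal subgroups of $G$ that is
either an elementary abelian $p$-group or a torsion-free abelian group.
An element of $M/K$ has \emph{infinite rank} if its conjugates span an
infinite-dimensional space, over $\F_p$ or $\Q$ respectively.

\begin{maintheorem}\label{thm:D}
  Let $G$ be a finitely generated group, some linear section of which
  contains an element of infinite rank. Then every non-degenerate
  measure $\mu$ on $G$ satisfies $H(\mu^{*n})\ge c\sqrt n$, and the
  growth of $G$ is at least $\exp(c'n^{2/3})$, for some $c,c'>0$.
\end{maintheorem}

Milnor's argument~\cite{Mil} (see~\cite{EMST} for a recent form of it)
gives growth $\exp(c\sqrt n)$ under this hypothesis. For permutation
modules, Theorem~\ref{thm:D} follows from classical bounds on return
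probabilities. The exponent $2/3$ cannot be replaced by $0.77$, in view
of the wreath products of~\cite{BE12}.

All our proofs use the modular law in a lattice of subspaces, and so
need an abelian normal section. We do not settle the problem for
arbitrary groups, and leave it in the following form.

\begin{question}
  Does every finitely generated group of exponential growth admit a
  measure with non-trivial boundary and finite moments of all orders
  $\alpha<1$?
\end{question}

\section{Definitions and preliminaries}\label{sec:def}
\subsection{Boundary, entropy and growth}
Throughout, $S$ is a finite symmetric generating set of $G$. We write
$\gamma_G(n)$ for the number of elements of norm at most $n$, and
\[\omega(G)=\lim_n\tfrac1n\log\gamma_G(n)=\inf_n\tfrac1n\log\gamma_G(n).\]
Quotients of $G$ are endowed with the image of $S$.

The entropy $H(\mu^{*n})$ is non-decreasing and subadditive in $n$. By
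the entropy criterion~\cite{Der,KV}, a measure of finite entropy has
non-trivial boundary if and only if $\lim H(\mu^{*n})/n>0$.

If $\mu$ is non-degenerate, then for $N$ large enough the measure
$\mu'=(\frac12\delta_1+\frac12\mu)^{*N}$ charges any prescribed finite
set. Conditioning on the number of $\mu$-steps gives
\begin{equation}\label{eq:lazy}
  H(\mu'^{*n})\le H(\mu^{*Nn})+\log(Nn+1).
\end{equation}
For a symmetric finitely supported measure, the drift
$L(n)=\sum_g\|g\|\mu^{*n}(g)$ satisfies
\begin{equation}\label{eq:drift}
  L(n)^2\le Cn\,H(\mu^{*n}),
\end{equation}
see~\cite{E03} or~\cite[Section~6]{BE17}.

\subsection{Inverted spans}
Let $V$ be a vector space with a linear right action of $G$, and let
$v\in V$ be non-zero. The \emph{inverted span} of a word $w=s_1\dots s_n$
over $G$ is
\[U(w)=\spn\{v,\,vs_n,\,vs_{n-1}s_n,\,\dots,\,vs_1\cdots s_n\}.\]
We set $\delta_v(w)=\dim U(w)$, and let $\delta_v(n)$ be its maximum over
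words of length at most $n$ in $S$. Since $U(ww')=U(w)w'+U(w')$, both
functions are subadditive.

Let now $s_1,s_2,\dots$ be independent with law $\mu$. Put
$U_n=U(s_1\dots s_n)$ and $d_n=\expect[\dim U_n]$. Then
$U_{n+1}=\spn\{v\}+U_ns_{n+1}$, so
\[\epsilon_n:=d_{n+1}-d_n=\proba[v\notin U_ns_{n+1}].\]
The space $U_{n+1}$ contains $U(s_2\dots s_{n+1})$, which has the law of
$U_n$. Deleting $s_1$ in the same way shows that $\epsilon_n$ is
non-increasing. We call
\[\epsilon(\mu,v)=\lim\epsilon_n=\lim d_n/n\]
the \emph{span rate}.

To a linear section $M/K$ we attach the space $V=M/K$, respectively
$V=(M/K)\otimes\Q$, on which $G$ acts by conjugation and $M$ acts
trivially. An element of $M\setminus K$ is called a \emph{lamp}, and is
denoted by the same letter as its image in $V$. The next lemma is the
conditioning argument of~\cite{E04} and~\cite[Lemma~3.2]{BE17}, written
for spans as in~\cite{EF}.

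\begin{lemma}\label{lem:entropy}
  Let $v$ be a lamp, and suppose $q=\min\{\mu(1),\mu(v)\}>0$. Then
  $H(\mu^{*n})\ge(2q\log2)\,d_{n-1}$. In particular, if $H(\mu)<\infty$
  and $\epsilon(\mu,v)>0$, then the boundary of $(G,\mu)$ is non-trivial.
\end{lemma}
\begin{proof}
  We may project the walk to $G/K$. Sample it as follows: each instant
  $i$ is \emph{marked} with probability $2q$; at a marked instant
  $s_i=v^{b_i}$ for a fair bit $b_i$; at other instants $s_i$ is drawn
  from the remainder of $\mu$. Condition on the set $I$ of marked
  instants and on the unmarked steps. This determines the vectors
  $x_i=vs_{i+1}\cdots s_n$, because $M$ acts trivially on $V$. The
  product $s_1\cdots s_n$ is then a fixed element multiplied by
  $\sum_{i\in I}b_ix_i\in M/K$.

  Let $J$ be the set of $i\in\{1,\dots,n\}$ with
  $x_i\notin\spn\{x_j:j>i\}$. The $x_i$ with $i\in I\cap J$ are linearly
  independent, so the conditional entropy is at least $\#(I\cap J)\log2$.
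  The event $i\in J$ depends only on $s_{i+1},\dots,s_n$, hence
  $\expect[\#(I\cap J)]=2q\,\expect[\#J]=2q\,d_{n-1}$.
\end{proof}

\section{A Dirichlet principle for modules}\label{sec:dirichlet}
In this section all subspaces of $V$ are finite-dimensional, and we write
\[[A:B]=\dim(A+B)/B=\dim A/(A\cap B).\]
Let $U$ be a random subspace, taking countably many values, with
$d=\expect[\dim U]<\infty$. The function $F(T)=\expect[\dim(T\cap U)]$
satisfies $0\le F(T)\le\min\{d,\dim T\}$. Since $(A+B)\cap U$ contains
$(A\cap U)+(B\cap U)$, it also satisfies
\begin{equation}\label{eq:super}
  F(A+B)+F(A\cap B)\ge F(A)+F(B).
\end{equation}

\subsection{The filtration of a random subspace}
The filtration below is constructed in the manner of Harder and
Narasimhan~\cite{HN}. If $V$ has a basis $X$ and $U$ is spanned by a
random subset of $X$, then $T_t$ is spanned by the points that lie in
$U$ with probability greater than $t$.

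\begin{lemma}\label{lem:HN}
  For all $t$ outside a locally finite subset of $(0,\infty)$, the
  function $F_t(T)=F(T)-t\dim T$ has a unique maximizer $T_t$. Moreover:
  \begin{enumerate}
  \item[(i)] $T_t$ is locally constant and non-increasing in $t$, it is
    zero for $t>1$, and $\int_0^1\dim T_t\,dt\le d$;
  \item[(ii)] if $v\in U$ almost surely, then $v\in T_t$ for all $t<1$;
  \item[(iii)] for every subspace $B$,
    \[F_t(T_t)-F_t(B)\ge\int_t^1[T_u:B]\,du.\]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $a_j\le d$ be the supremum of $F$ on subspaces of dimension $j$,
  and put $m(t)=\sup F_t=\max_j(a_j-tj)$. Only the indices $j\le d/t$
  matter, so the maximizing index $j$ is unique outside a locally
  finite set of $t$. For such $t$, choose $\eta>0$ with
  $a_i-ti\le m(t)-\eta$ for all $i\neq j$.

  Suppose that $A\ne B$ both satisfy $F_t>m(t)-\eta$. They have dimension
  $j$, while $A+B$ and $A\cap B$ do not. This
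  contradicts~\eqref{eq:super}, which holds for $F_t$ as well. So exactly
  one subspace has $F_t>m(t)-\eta$, and it attains the supremum.

  (i) Let $t<u$. By~\eqref{eq:super} and the maximality of $T_u$,
  \[F(T_t+T_u)-F(T_t)\ge F(T_u)-F(T_t\cap T_u)\ge u\,[T_u:T_t].\]
  The left-hand side is at most $t\,[T_u:T_t]$, so $T_u\subseteq T_t$. The
  other claims follow from $m'(t)=-\dim T_t$, from $m\le d$, and from
  $m(t)=0$ for $t\ge1$.

  (ii) If $v\notin T$, then adjoining $v$ to $T$ increases both $F(T)$ and
  $\dim T$ by $1$.

  (iii) Let $P_1\subsetneq\dots\subsetneq P_k$ be the non-zero spaces
  among the $T_u$ with $u>t$, and put $\tau_i=\sup\{u:T_u=P_i\}$. By
  continuity, $P_i$ maximizes $F_{\tau_i}$. With $B_0=B$ and $B_i=B+P_i$,
  we get
  \[F(B_i)-F(B_{i-1})\ge F(P_i)-F(P_i\cap B_{i-1})\ge\tau_i\dim(B_i/B_{i-1}).\]
  Summing over $i$ gives
  \[F_t(T_t)-F_t(B)\ge F_t(B_k)-F_t(B)\ge\sum_i(\tau_i-t)\dim(B_i/B_{i-1}),\]
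  and the last sum equals $\int_t^1[T_u:B]\,du$.
\end{proof}

\subsection{The maximum principle}
\begin{definition}
  The random subspace $U$ has \emph{defect at most $\epsilon$} with
  respect to $\mu$ if
  \[F(T)\le\sum_g\mu(g)F(Tg^{-1})+\epsilon\qquad\text{for every subspace }T.\]
  The \emph{energy} of $g\in G$ is
  \[e(g)=\iint_{0<t<u<1}[T_ug:T_t]\,dt\,du.\]
\end{definition}

\begin{proposition}\label{prop:dirichlet}
  If $U$ has defect at most $\epsilon$, then
  \begin{equation}\label{eq:flux}
    \sum_g\mu(g)\int_t^1[T_ug:T_t]\,du\le\epsilon
  \end{equation}
  whenever $T_t$ is defined. Consequently $\sum_g\mu(g)e(g)\le\epsilon$.

  The inverted span $U_n$ has defect at most $\epsilon_n$.
\end{proposition}
\begin{proof}
  The space $B=T_tg^{-1}$ has the same dimension as $T_t$, so
  Lemma~\ref{lem:HN}(iii) reads
  \[\int_t^1[T_ug:T_t]\,du\le F(T_t)-F(T_tg^{-1}).\]
  Averaging over $g$ gives~\eqref{eq:flux}, and integrating over $t$
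  gives the bound on the energy.

  For the last claim, $U_{n+1}$ contains a copy in law of $U_n$, and it
  contains $U_ns_{n+1}$ with expected codimension $\epsilon_n$. Hence
  \[F(T)\le\expect[\dim(T\cap U_{n+1})]\le\expect[\dim(Ts_{n+1}^{-1}\cap U_n)]+\epsilon_n.\qedhere\]
\end{proof}

We use this proposition in two ways. The first is an analogue of the
bound $O(n^{-1/2})$ for return probabilities on an infinite graph.

\begin{corollary}\label{cor:nash}
  Suppose that $U$ has defect at most $\epsilon>0$, that $\mu(s)\ge q>0$
  for all $s\in S$, and that no non-zero $T_t$ is $G$-invariant. Then, for
  every subspace $B$,
  \[F(B)\le\sqrt{2\epsilon d/q}\,\dim B.\]
\end{corollary}
\begin{proof}
  Let $\theta\ge0$ be the infimum of the $t$ with $T_t=0$, so that
  $F(B)\le\theta\dim B$ for all $B$. If $T_t\neq0$, then $[T_ts:T_t]\ge1$
  for some $s\in S$. By~\eqref{eq:flux}, each non-zero space of the
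  filtration therefore occupies an interval of length at most
  $\epsilon/q$. It follows that $\dim T_t\ge q(\theta-t)/\epsilon$ for
  $t<\theta$, and Lemma~\ref{lem:HN}(i) gives $d\ge q\theta^2/(2\epsilon)$.
\end{proof}

The second converts the energy into an ordinary Dirichlet form. A
\emph{shadow} of $V$ on a countable set $Y$ is a map $\sigma$ from
subspaces of $V$ to subsets of $Y$ such that $\sigma(0)=\emptyset$ and
\begin{equation}\label{eq:shadow}
  \#\big(\sigma(A)\setminus\sigma(B)\big)\le[A:B]\qquad\text{for all }A,B.
\end{equation}
A shadow is monotone, and $\#\sigma(A)\le\dim A$. For $g\in G$ and
$y\in Y$, let $\phi_g(y)$ be the length of the interval
$\{t\in(0,1):y\in\sigma(T_tg^{-1})\}$.

\begin{lemma}\label{lem:shadow}
  For every shadow and every $g\in G$,
  \[\sum_y\phi_1(y)\le d\qquad\text{and}\qquad\sum_y\big(\phi_1(y)-\phi_g(y)\big)_+^2\le2e(g).\]
\end{lemma}
\begin{proof}
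  The first bound follows from Lemma~\ref{lem:HN}(i). Up to a null set,
  $y$ belongs to $\sigma(T_u)\setminus\sigma(T_tg^{-1})$ exactly when
  $u<\phi_1(y)$ and $t>\phi_g(y)$. The pairs $t<u$ with this property form
  a triangle of area $\frac12(\phi_1(y)-\phi_g(y))_+^2$. Sum over $y$ and
  apply~\eqref{eq:shadow}.
\end{proof}

\section{Lower bounds for entropy. Overgroups of wreath products}
\subsection{Proof of Theorem~\ref{thm:D}}
Let $v$ be a lamp of infinite rank. By~\eqref{eq:lazy}, we may assume
that $\mu$ gives mass at least $q>0$ to each element of $S\cup\{1,v\}$.
Take $U=U_n$. For $t<1$ the space $T_t$ contains $v$, so it is not
invariant; in particular $\epsilon_n>0$, by~\eqref{eq:flux}.
Corollary~\ref{cor:nash}, with $B=\spn\{v\}$, gives $2\epsilon_nd_n\ge q$.
Hence $d_{n+1}^2\ge d_n^2+q$ and $d_n\ge\sqrt{qn}$. The bound on entropy
now follows from Lemma~\ref{lem:entropy}.

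For the growth, let $\mu$ be uniform on $S$. Given a large integer $r$,
put $n=\lceil r^{4/3}\rceil$ and $H=H(\mu^{*n})\ge cr^{2/3}$.
Submultiplicativity gives $\log\gamma_G(k)\le(1+k/r)\log\gamma_G(r)$ for
all $k$. Conditioning on the norm of the position at time $n$, we obtain
\[H\le\log(n+1)+\big(1+L(n)/r\big)\log\gamma_G(r).\]
By~\eqref{eq:drift} and the lower bound on $H$, we have
$1+L(n)/r\le C'r^{-1/3}\sqrt H$. Also $\log(n+1)\le H/2$ for large $r$.
Therefore $\log\gamma_G(r)\ge r^{1/3}\sqrt H/(2C')\ge c'r^{2/3}$.\qed

\subsection{Proof of Theorem~\ref{thm:C}}
Replacing $A$ by a subgroup, we may assume $A=\Z/p$ or $A=\Z$; put
$k=\F_p$ or $k=\Q$ accordingly. Let $N$ be a solvable normal subgroup of
$G$ containing $D=\sum_XA$, and let $N^{(i)}$ be its derived series. The
spaces $W_i=(D\cap N^{(i)})\otimes k$ form a finite chain of $Q$-modules,
descending from $W_0=k[X]$ to $0$.

Each $W_i/W_{i+1}$ imbeds $Q$-equivariantly in the space attached to a
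linear section of $G$. This section is the subgroup of
$N^{(i)}/N^{(i+1)}$ annihilated by $p$ in the first case, and the quotient
of $N^{(i)}/N^{(i+1)}$ by its torsion in the second.

Order $X$ at random, by means of independent uniform labels. The law of
this order is $Q$-invariant. For a subspace $E\subseteq k[X]$, of any
dimension, let $\lead(E)$ be the set of maxima of supports of non-zero
vectors of $E$. Fix $\rho\in X$. Since $\lead(W_0)=X$ and
$\lead(0)=\emptyset$, there is an $i$ such that
$\rho\in\lead(W_i)\setminus\lead(W_{i+1})$ with positive probability. As
$D$ is countable, there is $v\in D\cap N^{(i)}$ such that
\[\kappa:=\proba\big[\rho\text{ is the maximum of the support of }v,\text{ and }\rho\notin\lead(W_{i+1})\big]>0.\]
In particular $v\notin W_{i+1}$, so $v$ is a lamp for the $i$th section.
Let $V$ be the space of that section.

For a finite-dimensional $B\subseteq V$, let $\widetilde B\subseteq W_i$ be
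the preimage of $B\cap(W_i/W_{i+1})$, and put
\[\sigma(B)=\lead(\widetilde B)\setminus\lead(W_{i+1}).\]
This is a shadow on $X$. Indeed, for each $x\in\sigma(B)\setminus\sigma(B')$
choose a vector of $\widetilde B$ whose support has maximum $x$. The
support of a non-trivial combination of these vectors has its maximum
outside $\lead(\widetilde{B'})$, so their images in $B$ are independent
modulo $B'$.

Let $S_Q$ be a finite symmetric generating set of $Q$.
By~\eqref{eq:lazy}, we may assume that $\mu$ gives mass at least $q>0$ to
each element of $S_Q\cup\{1,v\}$. Consider the filtration of $U_n$, which
does not depend on the order, and put $a(x)=\expect[\phi_1(x)]$, the
expectation being over the order. Then $a\in\ell^1(X)$, and
$a(\rho)\ge\kappa$ by Lemma~\ref{lem:HN}(ii). By invariance of the law of
the order, $\expect[\phi_s(x)]=a(xs)$ for $s\in Q$. The symmetry of $S_Q$,
Jensen's inequality, Lemma~\ref{lem:shadow} and
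Proposition~\ref{prop:dirichlet} give
\[\sum_{s\in S_Q}\sum_x\big(a(x)-a(xs)\big)^2=2\sum_{s\in S_Q}\sum_x\big(a(x)-a(xs)\big)_+^2\le4\sum_{s\in S_Q}e(s)\le\frac{4\epsilon_n}q.\]

Since $X$ is transient, the left-hand side is at least $c\,a(\rho)^2$,
for a constant $c>0$ and all $a\in\ell^1(X)$;
see~\cite[Theorem~2.12]{Woe}. Thus $\epsilon_n\ge cq\kappa^2/4$ for all
$n$, and Lemma~\ref{lem:entropy} applies.\qed

\section{Exponential growth and inverted spans}
We now locate the source of exponential growth in an extension. The
following lemma is in the spirit of Zheng's theorem~\cite{Zhe} that
FC-central extensions preserve subexponential growth. The extension is
not assumed to split, nor its kernel to be finitely generated as a
module.

\begin{lemma}\label{lem:growth}
  Let $M$ be an abelian normal subgroup of $G$. Then
  $\omega(G)=\omega(G/M)$ in each of the following cases:
  \begin{enumerate}
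  \item[(i)] $M$ is torsion, and $\delta_v(n)=o(n)$ for every lamp $v$ of
    every linear section $M'/K'$ with $M'\le M$;
  \item[(ii)] $M$ is torsion-free, none of its elements has infinite rank,
    and $G$ has no free subsemigroup of rank two.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Fix $\ell$. Choose a lift of norm at most $\ell$ for each element of
  norm at most $\ell$ in $G/M$, and let $Z$ be the finite set of elements
  of $M$ of norm at most $2\ell$. Every element of norm at most $n\ell$
  has the form
  \[r_1z_1\cdots r_nz_n=r_1\cdots r_n\cdot\sum_iz_i\,r_{i+1}\cdots r_n,\]
  where the $r_i$ are chosen lifts, the $z_i$ lie in $Z$, and the sum is
  computed in the module $M$. Suppose that, for fixed $r_1,\dots,r_n$, this
  sum takes $\exp(o(n))$ values, uniformly in the $r_i$. Then
  $\omega(G)\le\frac1\ell\log\gamma_{G/M}(\ell)$, and we conclude by letting
  $\ell$ tend to infinity.

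  (i) If $M$ is an elementary abelian $p$-group, the sums lie in a space
  of dimension at most $\sum_{z\in Z\setminus\{0\}}\delta_z(n\ell)=o(n)$, as
  required. In general, the subgroup $M_j$ of $M$ annihilated by $j!$ has
  a finite characteristic series with elementary abelian factors, so
  $\omega(G)=\omega(G/M_j)$. For fixed $\ell$ and large $j$, the ball of
  radius $\ell$ in $G/M_j$ injects into $G/M$. Hence again
  $\omega(G)\le\frac1\ell\log\gamma_{G/M}(\ell)$.

  (ii) The conjugates of $Z$ span a finite-dimensional rational space
  $E$. For $g\in G$ and $z\in M$, the group $\langle g,z\rangle$ is
  solvable and has no free subsemigroup of rank two, so it is virtually
  nilpotent by Rosenblatt's theorem~\cite{Ros}. All eigenvalues of $g$ on
  $E$ are therefore roots of unity. The image of $G$ in $GL(E)$ is
  virtually solvable by the Tits alternative~\cite{Tit}, hence virtually
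  triangularizable. Being finitely generated, it is virtually unipotent.
  It thus preserves a lattice containing $Z$, and the norms of its
  matrices grow polynomially in the word length. So the sums take
  polynomially many values.
\end{proof}

Words with large inverted span may be very rare among all words. They
can nevertheless be assembled into a stationary sequence, whose letters
are in general far from independent.

\begin{lemma}\label{lem:stationary}
  Suppose $\kappa=\lim\delta_v(n)/n>0$. Then there is a stationary
  sequence $(s_i)_{i\in\Z}$ of random elements of $S$ such that
  \[\proba\big[v\notin\spn\{vs_0,\ vs_{-1}s_0,\ vs_{-2}s_{-1}s_0,\dots\}\big]\ge\kappa.\]
\end{lemma}
\begin{proof}
  Choose words $w_N$ of length $N$ with $\delta_v(w_N)\ge\kappa N$. For
  fixed $n$, there are $n$ ways of cutting $w_N$ into consecutive blocks of
  length $n$ and two shorter end pieces. Apply subadditivity to each of
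  them and add the results. This shows that the mean of $\delta_v$ over the
  subwords of $w_N$ of length $n$ is at least $\kappa n-o(1)$, as
  $N\to\infty$.

  Let $(s_i)$ be a subsequential limit in law of the $w_N$, seen from a
  uniformly chosen position. It is stationary, and
  $\expect[\delta_v(s_1\dots s_n)]\ge\kappa n$ for all $n$. The increments of
  this expectation are the probabilities
  $\proba[v\notin\spn\{vs_0,\dots,vs_{-n}\cdots s_0\}]$. They decrease with
  $n$, so their limit is at least $\kappa$.
\end{proof}

\section{Measures with almost finite first moment}
We prove Theorem~\ref{thm:A}. One step of our random walk will be a
segment of random length of the stationary sequence. Mixtures of
convolution powers are used in a similar way in~\cite{E05}
and~\cite[Section~4]{BE17}. Here, however, two consecutive steps do not
concatenate to a longer segment, and we have no description of the
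trajectories. The Dirichlet principle makes one unnecessary.

\subsection{Transfer of transience from $\Z$}
Let $(s_i)$ and $\kappa$ be as in Lemma~\ref{lem:stationary}. Define
$g_m\in G$, for $m\in\Z$, by $g_0=1$ and $g_m=g_{m-1}s_m$. Then
$\|g_m\|\le|m|$, and $g_{-m}$ has the law of $g_m^{-1}$. Integrals over the
circle are taken with respect to normalized Haar measure.

\begin{proposition}\label{prop:transfer}
  Let $\lambda$ be a symmetric probability measure on $\Z$ with
  $\Gamma=\int(1-\widehat\lambda)^{-1}<\infty$. Let $\mu$ be a probability
  measure on $G$ such that $\mu\ge\frac12\sum_m\lambda(m)\law(g_m)$ after
  projection to $GL(V)$. Then $\epsilon(\mu,v)\ge\kappa^2/(4\Gamma)$.
\end{proposition}
\begin{proof}
  Put $v_i=vg_i^{-1}$ and $L_i=\spn\{v_j:j\le i\}$.
  Lemma~\ref{lem:stationary} says that $\proba[v\notin L_{-1}]\ge\kappa$.
  For a finite-dimensional $B\subseteq V$, set
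  \[\sigma(B)=\{i\in\Z:B\cap L_i\not\subseteq L_{i-1}\}.\]
  This is a shadow on $\Z$. Indeed, for $i\in\sigma(B)\setminus\sigma(B')$
  choose $b_i\in(B\cap L_i)\setminus L_{i-1}$. A non-trivial combination of
  the $b_i$ with largest index $i$ lies in $L_i\setminus L_{i-1}$, and
  therefore not in $B'$.

  Let $(T_t)$ be the filtration of the inverted span $U_n$ of the
  $\mu$-random walk; it is deterministic. Put $a(i)=\expect[\phi_1(i)]$, the
  expectation being over the stationary sequence. Then $a\in\ell^1(\Z)$,
  and $a(0)\ge\kappa$ because $v\in T_t$ for $t<1$.

  Multiplication by $g_m$ sends $T_tg_m^{-1}$ to $T_t$. It sends $v_i$ to
  $v(g_m^{-1}g_i)^{-1}$, which is the vector $v_{i-m}$ of the shifted
  sequence. Stationarity therefore gives $\expect[\phi_{g_m}(i)]=a(i-m)$.
  The energy $e(g)$ depends only on the image of $g$ in $GL(V)$. By the
  symmetry of $\lambda$, Jensen's inequality, Lemma~\ref{lem:shadow} and
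  Proposition~\ref{prop:dirichlet},
  \begin{align*}
    \int|\widehat a|^2(1-\widehat\lambda)
    &=\sum_m\lambda(m)\sum_i\big(a(i)-a(i-m)\big)_+^2\\
    &\le2\sum_m\lambda(m)\,\expect[e(g_m)]\le4\epsilon_n.
  \end{align*}
  Finally $\kappa^2\le a(0)^2=|\int\widehat a\,|^2\le4\epsilon_n\Gamma$, by
  the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We may assume $1<\beta<2$. Let $\lambda(0)=0$, and let $\lambda(m)$ be
proportional to $\log^\beta(2+|m|)/m^2$ for $m\neq0$. The tail of $\lambda$
is $O((\log r)^\beta/r)$. For small $\theta>0$, the terms with
$\pi/(2\theta)\le m\le\pi/\theta$ show that
$1-\widehat\lambda(\theta)\ge c\,\theta\log^\beta(1/\theta)$. Since
$\lambda(1)>0$, the function $1-\widehat\lambda$ vanishes only at $0$. Thus
$\Gamma<\infty$.

(i) Take the $Q$-module $V=\F_2[X]$, with $v=\rho$ a point of $X$. Then
$\delta_v(w)$ is the cardinality of the inverted orbit of $w$. If
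$\delta_v(n)$ were sublinear, $G$ would have subexponential growth;
see~\cite{BE12}, or the count in the proof
of~\cite[Proposition~5.1]{BE17}. So Lemma~\ref{lem:stationary} applies to
$Q$.

Let $\mu_Q$ be the average of $\sum_m\lambda(m)\law(g_m)$ and of the uniform
measure on a finite symmetric generating set of $Q$. By
Proposition~\ref{prop:transfer}, the expected size of the inverted orbit
grows linearly. The induced walk on $X$ is then transient,
by~\cite[Lemma~3.1]{BE17}. Let $\mu_A$ be uniform on a finite symmetric
generating set of $A$ containing $1$. The measure $\mu_A*\mu_Q*\mu_A$ is
symmetric and non-degenerate, and has the required tail.
By~\cite[Proposition~3.4]{BE17}, a non-degenerate measure of this form
with transient projection to $X$ has non-trivial boundary.

(ii) By Lemma~\ref{lem:growth}(i), there is a lamp $v$ in a linear section
inside $M$ with $\lim\delta_v(n)/n>0$. Since $M$ is abelian, the action on
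this section factors through $Q$. Choose for every element of $Q$ a lift
of the same norm, and let $h_m$ be the lift of the image of $g_m$. Let
$\mu$ be the average of
\[\sum_{m\ge1}\lambda(m)\big(\law(h_m)+\law(h_m^{-1})\big)\]
and of the uniform measure on $S\cup\{1,v,v^{-1}\}$. It is symmetric and
non-degenerate, and has the required tail. Its entropy is finite, because
$H(\lambda)<\infty$ and
\[\sum_{m\ge2}\lambda(m)\log\gamma_Q(m)\le C\sum_{m\ge2}\frac{(\log m)^{\beta-3}}m<\infty.\]
Proposition~\ref{prop:transfer} gives $\epsilon(\mu,v)>0$, and
Lemma~\ref{lem:entropy} concludes the proof.\qed

\begin{example}\label{ex:sharp}
  The group $(\Z/2)\wr\Z$ satisfies both~(i) and~(ii). Let $\mu$ be a
  symmetric measure on it with tail $O(\log r/r)$, and let $\overline\mu$ be
  its projection to $\Z$. For small $\theta>0$,
  \[1-\widehat{\overline\mu}(\theta)\le2\sum_m\overline\mu(m)\min\{1,\theta^2m^2\}\le C\theta\log(1/\theta).\]
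  So $\overline\mu$ is recurrent, by the Chung-Fuchs criterion. The walk
  then returns infinitely often to the abelian subgroup $\sum_\Z\Z/2$, and
  its boundary is trivial; see~\cite[Section~6]{KV}. Hence
  Theorem~\ref{thm:A} fails for $\beta=1$.
\end{example}

\section{Extensions with solvable kernel}
The assumption on $Q$ in Theorem~\ref{thm:A}(ii) served to keep the
entropy finite. To dispense with it we use other jumps, which play the
role of the switching elements of~\cite{FHTV}. They are supplied by the
following linear and quantitative form of B.~H.~Neumann's separation
lemma. Let $\nu_N$ be the law of the simple random walk on $(G,S)$ at a
time chosen uniformly in $\{0,\dots,N-1\}$. It is symmetric, and supported
in the ball of radius $N$.

\begin{lemma}\label{lem:neumann}
  Suppose that $V$ has no non-zero finite-dimensional submodule. If
  $A,B\subseteq V$ are finite-dimensional and $h$ has law $\nu_N$, then
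  \[\expect[\dim(Ah\cap B)]\le\sqrt{2\,\#S/N}\,\dim A\,\dim B.\]
\end{lemma}
\begin{proof}
  Let $\mu$ be uniform on $S$. Since
  $\nu_N-\nu_N*\mu=(\delta_1-\mu^{*N})/N$, the random subspace $U=Ah$ has
  defect at most $(\dim A)/N$. Apply Corollary~\ref{cor:nash} with
  $d=\dim A$.
\end{proof}

\begin{proposition}\label{prop:half}
  If $G$ has a lamp $v$ of infinite rank, then it admits a symmetric
  non-degenerate measure of finite entropy, with non-trivial boundary and
  finite moments of all orders $\alpha<1/2$.
\end{proposition}
\begin{proof}
  \emph{Reduction of the module.} Let $V_0$ be the module generated by $v$.
  Every submodule $W$ of finite codimension in $V_0$ is finitely generated:
  if $E\ni v$ is finite-dimensional and $E+W=V_0$, then $W$ is generated by
  $W\cap(E+\sum_{s\in S}Es)$. By Zorn's lemma, there is thus a submodule $W$
  maximal among those of infinite codimension. The quotient $V=V_0/W$ has
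  no non-zero finite-dimensional submodule. Span rates can only decrease
  in a quotient, so it suffices to make the span rate positive in $V$.

  \emph{A random measure.} Fix a large integer $K$. For $k\ge K$ put
  $N_k=k^44^k$, and draw independent elements $h_{k,j}$, for
  $1\le j\le8^k$, with law $\nu_{N_k}$. Put $p_K=1/2$, and $p_k=k^52^{-k}$ for
  $k>K$. A step of our walk has \emph{type $k$} with probability $p_k$. It
  is then $h_{k,j}^{\pm1}$, with uniformly chosen index $j$ and sign. With
  the remaining probability, which is positive, the step is uniform in
  $S\cup\{1,v,v^{-1}\}$.

  For every choice of the $h_{k,j}$, this defines a symmetric
  non-degenerate measure $\mu$. Its entropy is finite because
  $\sum kp_k<\infty$. Its moment of order $\alpha<1/2$ is finite because
  $\sum p_kN_k^\alpha<\infty$. Let $\overline d_n$ be the mean of $d_n$ over
  the $h_{k,j}$. We show that $\overline d_{2^k}/2^k$ is bounded below. By
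  bounded convergence, some choice then has $\epsilon(\mu,v)>0$, and
  Lemma~\ref{lem:entropy} applies.

  Call a step of type $k$ in a word \emph{new} if its pair $(k,j)$ is used
  by no other step of the word. Condition on all types, indices and signs.
  A new step then has law $\nu_{N_k}$, and is independent of the other
  steps. Below, $C$ and $C'$ depend only on $\#S$.

  \emph{The first scale.} Let $i<2^K$. With probability at least
  $\frac12(1-4^{-K})$, the last step of $s_1\dots s_{i+1}$ is new of type $K$.
  In that case Lemma~\ref{lem:neumann}, with $A=U_i$ and $B=\spn\{v\}$, shows
  that $v\in U_is_{i+1}$ has probability at most $C/K^2$. So
  $\overline d_{2^K}\ge2^K/4$ if $K$ is large.

  \emph{Doubling the scale.} Let $n=2^k$ with $k\ge K$, put
  $m=\lceil n/k^2\rceil$, and consider $w=s_1\dots s_{2n}$. Outside an event
  of probability at most $\exp(-k^3)+2\cdot4^{-k}$, there is a step of type
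  $k$ among $s_{n+1},\dots,s_{n+m}$, and the first such step $h$ is new.
  Writing $w=w'hw''$, we have
  \[\delta_v(w)=\delta_v(w')+\delta_v(w'')-\dim\big(U(w')h\cap U(w'')(w'')^{-1}\big).\]
  Here $\delta_v(w')\ge\delta_v(s_1\dots s_n)$ and
  $\delta_v(w'')\ge\delta_v(s_{n+1}\dots s_{2n})-m$. By
  Lemma~\ref{lem:neumann}, the last term has conditional expectation at most
  $Cn^2/\sqrt{N_k}=Cn/k^2$. The two halves of $w$ have the same law, and
  $\delta_v\le n+1$ on each of them. Therefore
  \[\frac{\overline d_{2n}}{2n}\ge\frac{\overline d_n}n-\frac{C'}{k^2}.\]
  If $K$ is so large that $\sum_{k\ge K}C'/k^2<1/8$, then
  $\overline d_{2^k}\ge2^k/8$ for all $k\ge K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Suppose first that $N$ is torsion, or that $G$ has no free subsemigroup of
  rank two. Refining the derived series of $N$, we obtain a finite series of
  normal subgroups of $G$ whose factors are abelian, and either torsion or
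  torsion-free. If $G$ had no lamp of infinite rank, repeated application of
  Lemma~\ref{lem:growth} would give $\omega(G)=\omega(G/N)=0$. So there is such
  a lamp, and Proposition~\ref{prop:half} provides the measure.

  In the remaining case $G$ contains a free subsemigroup on two generators.
  The uniform measure on these generators has $H(\mu^{*n})=n\log2$, and so
  has non-trivial boundary.
\end{proof}

\end{document}
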